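# Strongly robust toric ideals in arbitrary codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every strongly robust toric ideal of codimension $r$ has at least $r$ mixed bouquets. This answers questions of Petrović–Thoma–Vladoiu and of Sullivant. More strongly, the whole vertex set of the strongly robust complex $\Delta_T$ indexes linearly independent columns of $T$. In every codimension $r\ge3$ we construct robust toric ideals that are not strongly robust, answering a question of Boocher et al. in the negative. Finally, we show that $\Delta_T$ is a simplex in codimension at most 3, but can have minimal non-faces of any size in codimension 7.

## 1. Introduction

Let $A$ be an integer matrix with $n$ columns, and let $I_A$ be its toric ideal. Throughout, toric ideals are positively graded, that is, $\ker_{\mathbb Z}A\cap\mathbb N^n=\{0\}$. The codimension of $I_A$ is $r=n-\operatorname{rank}A$, and we assume $r\geq1$.

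The ideal $I_A$ is *robust* if its universal Gröbner basis is a minimal generating set. It is *strongly robust* if its Graver basis is a minimal generating set. Equivalently, every Graver element is indispensable.

The *Gale vectors* of $A$ are the coordinate functions $f_1,\dots,f_n$ on $\ker_{\mathbb Z}A$. Column $i$ is *free* if $f_i=0$. A non-free *bouquet* is a maximal family of proportional nonzero Gale vectors. It is *mixed* if two of its members are negative multiples of each other. A matrix is *simple* if all its bouquets are singletons.

Let $T$ be simple with Gale vectors $f_1,\dots,f_s$. For $\omega\subseteq[s]$, the partial Lawrence lifting $\Lambda(T)_\omega$ has Gale vectors $f_i$ for $i\in[s]$ and $-f_i$ for $i\notin\omega$. Kosta, Thoma and Vladoiu [KTV1] introduced the simplicial complex
$$\Delta_T=\{\omega\subseteq[s] : I_{\Lambda(T)_\omega}\text{ is strongly robust}\}.$$
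They proved that a toric ideal with bouquet ideal $I_T$ is strongly robust exactly when its non-mixed bouquets form a face of $\Delta_T$ [KTV1, Theorems 3.6 and 3.7].

### Previous results

**Mixed bouquets.** Petrović, Thoma and Vladoiu asked whether every strongly robust toric ideal has a mixed bouquet [PTV, Question 4.6]. Sullivant asked whether it has at least $r$ of them. In terms of the complex, he asked whether $\dim\Delta_T<\operatorname{rank}T$; see [Su] and [KTV1, §4]. An affirmative answer was known in three cases:

- in codimension at most 2 [Su];
- when $T$ defines a monomial curve, in which case $\Delta_T$ has at most one vertex [KTV2];
- when the columns of $T$ are in general position [KTV3].

**Robust versus strongly robust.** Boocher et al. asked whether every robust toric ideal is strongly robust [BBD+, Question 6.1]. This was known for toric ideals of graphs [BBD+], for some weighted oriented graphs [NR], and in codimension at most 2 [KTV1, Theorem 4.5].

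**The shape of $\Delta_T$.** In codimension 2, [KTV1, Theorem 4.2] shows that $\Delta_T$ is contained in a simplex read off from the reduced Gale diagram. Monomial curves are treated in [KTV2].

### New results

**Theorem A.**

1. If $I_A$ is strongly robust of codimension $r$, then the Gale vectors in its mixed bouquets span a space of dimension $r$. In particular, $A$ has at least $r$ mixed bouquets, and $n\ge2r$.
2. For every simple $T$, the columns of $T$ indexed by the vertices of $\Delta_T$ are linearly independent. In particular, $\Delta_T$ has at most $\operatorname{rank}T$ vertices, and $\dim\Delta_T<\operatorname{rank}T$.

Part 2 is stronger than what Sullivant asked, since it bounds the union of all faces. Both bounds are sharp. For part 1, take $(p_1-q_1,\dots,p_r-q_r)$. For part 2, there are examples of every rank in [KTV3, §2].

**Theorem B.** For every $r\ge3$ there is a standard graded toric ideal of codimension $r$ that is robust but not strongly robust. For $r=3(2^h-1)$ it can be chosen so that:

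- the universal Gröbner basis has at most $r^4$ binomials, all of degree at most $6h+2$;
- the Graver basis contains $2^{r-1}$ binomials of degree $(5r-3)/2$.

Here binomials are counted up to sign. Together with [KTV1, Theorem 4.5], this shows that robustness implies strong robustness in codimension $r$ if and only if $r\le2$.

The example with $r=3$ has ten variables. It is generated by the nine binomials
$$p_iz_0z_i-q_iz_jz_k,\qquad p_ip_jz_0^2-q_iq_jz_k^2,\qquad p_iq_jz_i^2-q_ip_jz_j^2,$$
where $\{i,j,k\}=\{1,2,3\}$. These form its universal Gröbner basis. The Graver basis has four further elements, one of which is $p_1p_2p_3z_0^3-q_1q_2q_3z_1z_2z_3$.

In §2 we define *essential* bouquets. Informally, these are the bouquets whose coordinates cannot be forgotten without changing the Graver basis.

**Theorem C.**

1. A toric ideal of codimension at most 3 is strongly robust if and only if all its essential bouquets are mixed. Consequently, $\Delta_T$ is a simplex, possibly $\{\emptyset\}$, in codimension at most 3.
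2. For every $k\ge2$ there is a simple $T$ of codimension 7 such that $\Delta_T$ has a minimal non-face of cardinality $k$.

The main tool is a function that measures the maximal length of a conformal decomposition. We show that it is concave across every non-essential hyperplane.

## 2. The hyperplane arrangement

Put $L=\ker_{\mathbb Z}A$ and $V=L\otimes\mathbb R$. The Gale vectors $f_i$ are linear forms that span $V^*$. Conversely, any list of forms that generates $\operatorname{Hom}(\mathbb Z^r,\mathbb Z)$ embeds $\mathbb Z^r$ as a saturated sublattice of $\mathbb Z^n$. It is therefore the list of Gale vectors of some matrix. We specify our examples in this way.

Let $\mathcal H$ be the set of hyperplanes $\ker f_i\subset V$ with $f_i\ne0$. These correspond to the non-free bouquets, so we may speak of mixed hyperplanes. A *chamber* is the closure of a component of $V\setminus\bigcup\mathcal H$.

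A hyperplane $\ker f$ *separates* $x$ and $y$ if $f(x)f(y)<0$. Let $\operatorname{sep}(x,y)$ be the set of hyperplanes in $\mathcal H$ that separate $x$ and $y$. A sum is *conformal* if no two of its terms are separated.

Write $u\sqsubseteq x$ if $\operatorname{sep}(u,x-u)=\emptyset$. Equivalently, each $f_i(u)$ lies weakly between $0$ and $f_i(x)$. In that case $u$ lies in every chamber that contains $x$.

The Graver basis $G$ is the set of $\sqsubseteq$-minimal elements of $L\setminus\{0\}$. It depends only on $L$ and $\mathcal H$. We identify $g\in L$ with its binomial $X^{g^+}-X^{g^-}$.

We use the following standard facts.

**(F1)** The set $G$ is finite, and every element of $L$ is a conformal sum of elements of $G$. The universal Gröbner basis is contained in $G$, and it contains all circuits and all indispensable elements. Every element of $L$ is a conformal sum of at most $r$ nonnegative rational multiples of circuits. See [St, Chapter 4].

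**(F2)** For $g\in L\setminus\{0\}$, put
$$P(g)=\{u\in L: f_i(u)\le\max(0,f_i(g))\text{ for all }i\}.$$
The monomials with the same $A$-degree as $X^{g^+}$ are the $X^{g^+-u}$ with $u\in P(g)$. The element $g$ is indispensable if and only if $P(g)=\{0,g\}$. See [HS, Lemma 3.10] and [CTV, Proposition 1.1].

Note that $u\in P(u+v)$ if and only if there is no $i$ with $f_i(u)>0>f_i(v)$.

**Definition.** A hyperplane $H\in\mathcal H$, or its bouquet, is *essential* if there are $u,v\in L$ with
$$\operatorname{sep}(u,v)=\{H\}\quad\text{and}\quad u+v\in G.$$
Otherwise it is *redundant*. Let $\mathcal E\subseteq\mathcal H$ be the set of essential hyperplanes.

A free column of a simple matrix $T$ is a cone point of $\Delta_T$, and it occurs in no linear relation among the columns. It affects none of our statements. We therefore assume that $T$ has no free column, and we identify $[s]$ with $\mathcal H$.

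**Lemma 2.1.**

(a) If $I_A$ is strongly robust, then every essential hyperplane is mixed.

(b) Let $T$ be simple. Then $\omega\notin\Delta_T$ if and only if there are $u,v\in L$ such that
$$u+v\in G,\qquad \emptyset\ne\operatorname{sep}(u,v)\subseteq\omega,\qquad f_i(u)<0\ \text{ for all }i\in\operatorname{sep}(u,v).$$
In particular, the vertices of $\Delta_T$ are exactly the redundant hyperplanes.

*Proof.* (a) Suppose that $H$ is essential and not mixed, and let $u,v$ be as in the definition. The Gale vectors defining $H$ are positive multiples of a single form $f$. After interchanging $u$ and $v$ if necessary, $f(u)<0<f(v)$. Then $u\in P(u+v)\setminus\{0,u+v\}$. So the Graver element $u+v$ is not indispensable.

(b) The matrices $T$ and $\Lambda(T)_\omega$ have the same $L$, $\mathcal H$ and $G$. For $\Lambda(T)_\omega$, the condition $u\in P(u+v)$ says that $\operatorname{sep}(u,v)\subseteq\omega$ and that $f_i(u)<0$ for each $i\in\operatorname{sep}(u,v)$. If $u+v\in G$, then $u$ and $v$ are both nonzero exactly when $\operatorname{sep}(u,v)\neq\emptyset$. Now apply (F2). When $|\omega|=1$, the sign condition can be arranged by interchanging $u$ and $v$. ∎

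For monomial curves, a criterion for vertices in terms of the Graver basis appears in [KTV2].

## 3. Concavity and the proof of Theorem A

Let $C$ be a chamber. By (F1), the set $G\cap C$ generates the monoid $L\cap C$, and hence the rational cone $C$. For $x\in C$ define
$$\varphi(x)=\max\Big\{\sum_{g\in G\cap C}\lambda_g\ :\ x=\sum_{g\in G\cap C}\lambda_g\,g,\quad \lambda_g\in\mathbb R_{\ge0}\Big\}.\tag{1}$$

**Lemma 3.1.** Formula (1) defines a continuous, positively homogeneous function on $V$. It is concave on each chamber and positive on $V\setminus\{0\}$. For $x\in L\setminus\{0\}$ we have $\varphi(x)\ge1$, and $\varphi(x)\ge2$ if moreover $x\notin G$.

*Proof.* The norm $\|x\|=\sum_i|f_i(x)|$ is linear on $C$. So every representation in (1) satisfies $\sum\lambda_g\|g\|=\|x\|$. Hence the maximum exists, and it is positive for $x\neq0$.

If $\lambda_g>0$ in such a representation, then $\lambda_gg\sqsubseteq x$. Thus $g$ lies in every chamber containing $x$, and (1) does not depend on the choice of $C$.

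The graph of $\varphi|_C$ is the upper boundary of the polyhedral cone generated by the vectors $(g,1)$ with $g\in G\cap C$. Therefore $\varphi|_C$ is a minimum of finitely many linear functions. It is thus concave, continuous and positively homogeneous. The chambers form a finite closed cover of $V$, so $\varphi$ is continuous on $V$.

The last assertion follows from (F1). ∎

For a positively homogeneous function on a convex cone, concavity is equivalent to superadditivity: $\varphi(x+y)\ge\varphi(x)+\varphi(y)$.

The next lemma is the key step. Its rewriting procedure is the one used in completion algorithms for Graver bases (compare [He]). The new point is that, across a redundant hyperplane, rewriting never decreases the number of terms.

**Lemma 3.2.** Let $H=\ker f$ be redundant, where $f$ is a Gale vector. Let $C$ and $C'$ be chambers on opposite sides of $H$ and on the same side of every other hyperplane of $\mathcal H$. Then $\varphi$ is concave on the convex cone $D=C\cup C'$.

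*Proof.* The set $D$ is the intersection of one closed half-space for each hyperplane other than $H$, so it is a convex cone. We claim that
$$\varphi(g_1+\dots+g_m)\ge m\qquad\text{for all }g_1,\dots,g_m\in G\cap D,\tag{2}$$
where repetitions are allowed.

Suppose that the list $g_1,\dots,g_m$ contains $u$ and $v$ with $f(u)>0>f(v)$. Then $\operatorname{sep}(u,v)=\{H\}$. Since $H$ is redundant, $u+v\notin G$. Also $u+v\ne0$, for otherwise the pair $(2u,-u)$ would show that $H$ is essential.

Hence $u+v$ is a conformal sum $w_1+\dots+w_l$ of Graver elements with $l\ge2$. Each $w_j$ satisfies $w_j\sqsubseteq u+v$, so it lies in $D$.

Replace $u,v$ in the list by $w_1,\dots,w_l$. This preserves the sum of the list and does not decrease its length. Moreover,
$$\sum_j|f(w_j)|=|f(u+v)|<|f(u)|+|f(v)|.$$
So the sum of $|f|$ over the list, a nonnegative integer, strictly decreases.

After finitely many replacements, no two terms are separated by $H$. The list then lies entirely in $C$ or entirely in $C'$, and it has at least $m$ terms. This proves (2).

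By homogeneity, (2) gives
$$\varphi\Big(\sum_{g\in G\cap D}\lambda_g\,g\Big)\ge\sum_{g\in G\cap D}\lambda_g$$
for all rational $\lambda_g\ge0$. By continuity, the same holds for all real $\lambda_g\ge0$. Given $x,y\in D$, apply this to the sum of optimal representations of $x$ and $y$. We obtain $\varphi(x+y)\ge\varphi(x)+\varphi(y)$. ∎

**Proposition 3.3.** If no essential hyperplane separates $x,y\in V$, then
$$\varphi(x+y)\ge\varphi(x)+\varphi(y).$$

*Proof.* Let $D$ be a chamber of the subarrangement $\mathcal E$ that contains $x+y$. If $\mathcal E=\emptyset$, take $D=V$. The hypothesis implies $x,y\in D$. So it suffices to show that $\varphi$ is concave on $D$.

Call a pair $(a,b)$ of interior points of $D$ *generic* if the segment $[a,b]$ meets no intersection of two distinct hyperplanes of $\mathcal H$. If $[a,b]$ meets $\ker f\cap\ker f'$, then
$$f(a)f'(b)-f'(a)f(b)=0.$$
For non-proportional $f$ and $f'$, the left side is a nonzero polynomial in $(a,b)$. Hence generic pairs are dense in $D\times D$.

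Each point of a generic segment lies on at most one hyperplane of $\mathcal H$. Such a hyperplane meets the interior of $D$, so it is redundant. By Lemmas 3.1 and 3.2, $\varphi$ is concave in a neighbourhood of each point of the segment. A locally concave function on an interval is concave, so $\varphi$ is concave on $[a,b]$.

By density and continuity, $\varphi$ is concave on $D$. ∎

**Theorem 3.4.** The intersection of the essential hyperplanes is $\{0\}$.

*Proof.* Suppose that $z\in V$ lies on every essential hyperplane. Then no essential hyperplane separates $z$ and $-z$. By Proposition 3.3,
$$0=\varphi(0)\ge\varphi(z)+\varphi(-z).$$
Since $\varphi$ is positive away from the origin, $z=0$. ∎

**Proof of Theorem A.** By Theorem 3.4, the Gale vectors of the essential bouquets span $V^*$. If $I_A$ is strongly robust, these bouquets are mixed by Lemma 2.1(a). Each mixed bouquet spans a line and has at least two members. This proves part 1.

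A linear relation among the columns of $T$ indexed by vertices of $\Delta_T$ is a vector $z\in V$ with $f_i(z)=0$ for every non-vertex $i$. By Lemma 2.1(b), such a $z$ lies on every essential hyperplane. Hence $z=0$, which proves part 2. ∎

## 4. Robust ideals that are not strongly robust

Let $\Gamma$ be a finite forest in which every vertex has degree 1 or 3. Call the vertices of degree 3 *nodes*, and let $E$ be the edge set. On $L=\mathbb Z^E$ take the following forms:

- $x_e$ and $-x_e$, for each edge $e$;
- for each node, with incident edges $a,b,c$, the four forms
$$\varepsilon_ax_a+\varepsilon_bx_b+\varepsilon_cx_c,\qquad \varepsilon_a,\varepsilon_b,\varepsilon_c\in\{\pm1\},\quad\varepsilon_a\varepsilon_b\varepsilon_c=1.$$

These forms generate the dual lattice and sum to zero. They therefore define a standard graded toric ideal $J_\Gamma$ of codimension $|E|$. At each node, all the hyperplanes $x_a\pm x_b\pm x_c=0$ belong to $\mathcal H$.

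A *signed subtree* is a nonzero vector in $\{0,\pm1\}^E$ whose support is connected. It is a *signed path* if its support is a path.

**Proposition 4.1.** The Graver basis of $J_\Gamma$ consists of the signed subtrees.

*Proof.* Let $g$ be a signed subtree, and suppose that $g=u+v$ is conformal with $u,v\in L\setminus\{0\}$. The coordinate hyperplanes force the supports of $u$ and $v$ to partition the support of $g$. By connectedness, some node meets both supports. At that node, choose signs $\varepsilon_e=g_e$ on the support of $u$ and $\varepsilon_e=-g_e$ on the support of $v$. Choose any remaining sign arbitrarily. The resulting hyperplane separates $u$ and $v$, a contradiction. So $g\in G$.

For the converse, first consider a single node. We claim that every $x\in\mathbb Z^3$ is a conformal sum of vectors in $\{0,\pm1\}^3$. The arrangement is invariant under signed permutations, so assume $x_1\ge x_2\ge x_3\ge0$.

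If $x_1\ge x_2+x_3$, write
$$x=(x_1-x_2-x_3)e_1+x_2(e_1+e_2)+x_3(e_1+e_3).$$
The coordinates and the forms $x_1\pm x_2\pm x_3$ are nonnegative on all three vectors, so this sum is conformal.

Otherwise, let $\delta\in\{0,1\}$ be the parity of $x_1+x_2+x_3$, and write
$$x=\delta\,(1,1,1)+\sum_{i<j}\frac{x_i+x_j-x_k-\delta}{2}\,(e_i+e_j),$$
where $k$ is the third index. The coefficients are nonnegative integers. The coordinates, their sum, and the forms $x_i+x_j-x_k$ are nonnegative on all four vectors. This proves the claim.

In particular, the following holds at a single node:

$(*)$ If $x\in\mathbb Z^3$ and $x_i\ne0$, then there is $\gamma\in\{0,\pm1\}^3$ with $\gamma\sqsubseteq x$ and $\gamma_i=\operatorname{sgn}x_i$.

Now let $0\ne x\in\mathbb Z^E$. Choose an edge $e$ with $x_e\ne0$ and put $\gamma_e=\operatorname{sgn}x_e$. Extend $\gamma$ outwards from $e$ as follows. If a node is reached along an edge where $\gamma\ne0$, use $(*)$ to define $\gamma$ on its other two edges. If it is reached along an edge where $\gamma=0$, put $\gamma=0$ on its other two edges. Put $\gamma=0$ on the other components of $\Gamma$.

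Then $\gamma$ is a signed subtree and $\gamma\sqsubseteq x$. Hence every Graver element is a signed subtree. ∎

**Proposition 4.2.** Every signed path is indispensable. No other signed subtree belongs to the universal Gröbner basis of $J_\Gamma$.

*Proof.* Let $g$ be a signed path and let $u\in P(g)$. The forms $\pm x_e$ force $u_e\in\{0,g_e\}$ for every $e$. Suppose that $u\neq0,g$. Then there are consecutive edges $a,b$ of the path with $u_a=g_a$ and $u_b=0$. The third edge $c$ at their common node has $u_c=g_c=0$.

One of the four forms $f$ at this node has $\varepsilon_a=g_a$ and $\varepsilon_b=-g_b$. It satisfies $f(g)=0$ and $f(u)=1$, contradicting $u\in P(g)$. So $g$ is indispensable by (F2).

Now let $g$ be a signed subtree that is not a path. Its support contains all three edges $a,b,c$ at some node. Replacing $g$ by $-g$ if necessary, assume $g_ag_bg_c=1$. Write $g=g^a+g^b+g^c$, where the summands are the restrictions of $g$ to the three branches at this node. Put $u^e=g-g^e$ for $e\in\{a,b,c\}$.

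We check that $u^a\in P(g)$. A form not attached to this node involves at most one branch, so its value on $u^a$ is either $0$ or its value on $g$. The four forms at the node, suitably ordered, take the values
$$(3,-1,-1,-1)\ \text{ on }g,\qquad(2,-2,0,0)\ \text{ on }u^a.$$
Thus $u^a\in P(g)$. Likewise $u^b,u^c\in P(g)$.

Put $M_\pm=X^{g^\pm}$, and let $M_e$ be the monomial that corresponds to $u^e$ in (F2). Since $u^a+u^b+u^c=2g$, we have
$$M_aM_bM_c=M_+M_-^2.\tag{3}$$
Each $M_e$ differs from $M_+$ and $M_-$, and shares a variable with each of them. For example, the variable of the form $g_ax_a$ divides $M_a$ and $M_+$, while the variable of the form $-g_bx_b$ divides $M_a$ and $M_-$.

Suppose that $\pm(M_+-M_-)$ lies in the reduced Gröbner basis for a term order $\prec$. Its leading monomial $M$ is then a minimal generator of the initial ideal.

If $M_e\prec M$ for some $e$, divide $M-M_e\in J_\Gamma$ by a common variable. The quotient lies in $J_\Gamma$, and its leading monomial properly divides $M$. This is impossible. Hence $M_e\succ M$ for all three $e$, and
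$$M_aM_bM_c\succ M^3\succ M_+M_-^2.$$
This contradicts (3). ∎

**Proof of Theorem B.** By (F1) and Propositions 4.1 and 4.2, the universal Gröbner basis of $J_\Gamma$ consists exactly of the signed paths. It generates the ideal and all its elements are indispensable, so $J_\Gamma$ is robust. If $\Gamma$ has a node, then the Graver basis is strictly larger, so $J_\Gamma$ is not strongly robust.

A tree with $m\ge1$ nodes has $2m+1$ edges, and adding an isolated edge gives $2m+2$. This realizes every codimension $r\ge3$. The tree with one node gives the example in §1.

The degree of a signed subtree $g$ is $\frac12\sum_i|f_i(g)|$. Each edge of the support contributes 1. A node contributes $0,2,2,3$ when it meets $0,1,2,3$ edges of the support, respectively.

Let $\Gamma$ be the ball of radius $h$ about a vertex of the 3-regular tree. It has $r=3(2^h-1)$ edges and $(r-1)/2$ nodes. A path in $\Gamma$ has at most $2h$ edges, so a signed path has degree at most $2h+2(2h+1)=6h+2$. Up to sign, the number of signed paths is at most
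$$\binom{r+1}{2}2^{2h-1}\le r^4.$$
Up to sign, there are $2^{r-1}$ signed subtrees with full support. Each has degree $r+3(r-1)/2=(5r-3)/2$. ∎

Tree-shaped constructions were used earlier by Tatakis and Thoma [TT] to separate the sizes and degrees of toric bases of graphs.

## 5. The shape of the strongly robust complex

### Codimension at most three

The next lemma adapts a classical argument on heights of Hilbert basis elements [EW, LTZ].

**Lemma 5.1.** If $r\le3$, then $\varphi(g)<2$ for every $g\in G$.

*Proof.* Suppose that $\varphi(g)\ge2$, and let $C$ be a chamber containing $g$. The linear program (1) has an optimal solution
$$g=\sum_{i=1}^l\lambda_ig_i$$
with all $\lambda_i>0$ and with $g_1,\dots,g_l\in G\cap C$ linearly independent.

If some $\lambda_i\ge1$, then $g_i\sqsubseteq g$, so $g=g_i$. Linear independence then gives $\varphi(g)=1$, a contradiction. So every such optimal solution has all $\lambda_i<1$, and therefore $l=3$. Choose one for which $|\det(g_1,g_2,g_3)|$ is minimal.

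Put
$$w=g_1+g_2+g_3-g=\sum_i(1-\lambda_i)g_i.$$
This is a nonzero element of $L\cap C$. Let $\eta=\min_i\lambda_i/(1-\lambda_i)>0$, and say that the minimum is attained at $i=1$. Then
$$g=\eta w+\sum_i\big(\lambda_i-\eta(1-\lambda_i)\big)g_i.\tag{4}$$
All coefficients in (4) are nonnegative, and that of $g_1$ is zero. Superadditivity on $C$ gives
$$\varphi(g)\ge\eta\,\varphi(w)+\varphi(g)-\eta\,(3-\varphi(g)).$$
Hence $1\le\varphi(w)\le3-\varphi(g)\le1$. It follows that $\varphi(g)=2$ and, by Lemma 3.1, that $w\in G$.

So (4) is an optimal solution supported on the linearly independent Graver elements $w,g_2,g_3$. As shown above, it must use all three. But
$$|\det(w,g_2,g_3)|=(1-\lambda_1)\,|\det(g_1,g_2,g_3)|,$$
which contradicts minimality. ∎

**Proof of Theorem C(1).** Necessity is Lemma 2.1(a).

Conversely, suppose that all essential hyperplanes are mixed. Let $g\in G$, and suppose that $u\in P(g)\setminus\{0,g\}$. No mixed hyperplane separates $u$ and $g-u$, so no essential hyperplane does. Proposition 3.3 gives
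$$\varphi(g)\ge\varphi(u)+\varphi(g-u)\ge2,$$
contrary to Lemma 5.1. Thus every Graver element is indispensable.

Applying this to $\Lambda(T)_\omega$ shows that $\omega\in\Delta_T$ if and only if $\omega\cap\mathcal E=\emptyset$. ∎

### Large minimal non-faces

**Proof of Theorem C(2).**

*Step 1: an auxiliary lattice.* Let $\Gamma$ be the tree with two nodes and five edges. Give $\mathbb Z^5$ the thirteen forms consisting of the five coordinates and the eight node forms. These define the same arrangement as in §4.

For $y\in\mathbb Z^5$, let $\sigma(y)$ be the sum of the coordinates on the four pendant edges. The vector $\mathbf 1=(1,1,1,1,1)$ is a Graver element, and $\sigma(\mathbf 1)=4$. By (F1) and §4, every circuit $z$ is a signed path, so $|\sigma(z)|\le2$. We deduce:

$(**)$ If $\varepsilon=\pm1$ and $\varepsilon\sigma(y)\ge10$, then there is $z\in\mathbb Z^5$ with $z\sqsubseteq y$ and $\varepsilon\sigma(z)\in\{1,2\}$.

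Indeed, write $y=\sum\lambda_iz_i$ conformally, with at most five circuits $z_i$ and all $\lambda_i>0$. Some term satisfies $\lambda_i\,\varepsilon\sigma(z_i)\ge2$. For this term $\varepsilon\sigma(z_i)\in\{1,2\}$ and $\lambda_i\ge1$, so $z_i\sqsubseteq y$.

*Step 2: the matrix.* Fix $k\ge2$. For a positive integer $N$, put $K=kN$. On $L=\mathbb Z^5\times\mathbb Z\times\mathbb Z$, with coordinates $(y,b,t)$, set
$$\rho_0=\sigma(y),\qquad\rho_1=\sigma(y)+2b,\qquad\rho_2=\sigma(y)+4b,$$
and let $(c_0,c_1,c_2)=(3K,6K,3K)$. Take the following forms:

- the thirteen forms in $y$;
- the form $-t$;
- the six forms $\pm\rho_i+c_it$, for $i=0,1,2$;
- the $k$ forms $\beta_j=b-jNt$, for $j=1,\dots,k$.

These forms are pairwise non-proportional and generate the dual lattice. They therefore define a simple matrix $T$ of codimension 7.

To check that $I_T$ is positively graded, suppose that all the forms are nonnegative at $(y,b,t)$. The four forms at each node sum to zero, so they vanish, and hence $y=0$. The forms $-t$ and $\rho_0+c_0t$ then give $t=0$. Finally, the forms $\pm\rho_1+c_1t$ give $b=0$.

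Let $\Omega$ be the set of the $k$ hyperplanes $\ker\beta_j$. We show that $\Omega$ is a minimal non-face of $\Delta_T$ for a suitable $N$.

*Step 3: choosing $N$ so that $|t|\le1$ on $G$.* Let $G_1$ be the Graver basis for $N=1$. Choose an integer $m\ge2$ with $|t|\le m$ on $G_1$, and put $N=m\cdot m!$. The order $\sqsubseteq$ for the parameter $N$ is the pullback of the order for the parameter 1 under $(y,b,t)\mapsto(y,b,Nt)$.

Let $(y,b,t)\in L$ with $t\ge2$. Write $(y,b,Nt)$ as a conformal sum of elements of $G_1$. Their last coordinates lie in $\{0,\dots,m\}$ and sum to at least $2N$.

For each $a\in\{1,\dots,m\}$, group the terms with last coordinate $a$ into as many blocks of $m!/a$ terms as possible. Each block contributes $m!$ to the last coordinate. The leftover terms contribute less than $m\cdot m!=N$ in total. So there are at least $m$ blocks.

The sum of $m$ blocks has the form $(y',b',N)$. Then $(y',b',1)\sqsubseteq(y,b,t)$ for the parameter $N$, so $(y,b,t)\notin G$. Since $G=-G$, we conclude that $|t|\le1$ on $G$. Note also that $K\ge8$.

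*Step 4: $\Omega$ is not a face.* Let $u=(\mathbf 1,-1,0)$ and $v=(0,1,0)$. Any vector $\sqsubseteq u+v=(\mathbf 1,0,0)$ has $t=b=0$. Since $\mathbf 1$ is a Graver element in $\mathbb Z^5$, it follows that $u+v\in G$.

The forms $(\rho_0,\rho_1,\rho_2)$ take the values $(4,2,0)$ on $u$ and $(0,2,4)$ on $v$. Also $\beta_j(u)=-1$ and $\beta_j(v)=1$ for all $j$. Hence $\operatorname{sep}(u,v)=\Omega$, and $\Omega\notin\Delta_T$ by Lemma 2.1(b).

*Step 5: every proper subset of $\Omega$ is a face.* By Lemma 2.1(b), it suffices to rule out $u,v\in L$ with
$$x=u+v\in G\qquad\text{and}\qquad\emptyset\ne\operatorname{sep}(u,v)\subsetneq\Omega.$$

Suppose that such $u,v$ exist. The hyperplane $t=0$ does not separate them, and $|t(x)|\le1$. If $t(u)=t(v)=0$, then either all or none of the $\beta_j$ separate them, which is excluded. After interchanging $u,v$ and negating both if necessary, we may therefore assume that
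$$t(u)=1,\qquad t(v)=0.$$

Now $\beta_j(v)=b(v)$ and $\beta_j(u)=b(u)-jN$. Some but not all of the $\beta_j$ separate $u$ and $v$. This forces
$$b(v)\ne0,\qquad|b(u)|\le K.\tag{5}$$

For $\varepsilon=\pm1$, the form $-\varepsilon\rho_i+c_it$ does not separate $u$ and $v$. Hence
$$\varepsilon\rho_i(v)>0\ \Longrightarrow\ \varepsilon\rho_i(u)\ge c_i.\tag{6}$$

If $\rho_0(v)\rho_2(v)<0$, then (6) gives $4|b(u)|=|\rho_2(u)-\rho_0(u)|\ge6K$, contrary to (5). So there is a sign $\varepsilon$ with $\varepsilon\rho_0(v)\ge0$ and $\varepsilon\rho_2(v)\ge0$. These two numbers differ by $4|b(v)|\ge4$, so their average satisfies $\varepsilon\rho_1(v)\ge2$.

By (6), $\varepsilon\rho_1(u)\ge6K$. By (5), both $\varepsilon\rho_0(u)$ and $\varepsilon\rho_2(u)$ are then at least $4K$. Adding the values on $u$ and $v$, we obtain
$$\varepsilon\rho_i(x)\ge c_i+2\quad(i=0,1,2),\qquad\varepsilon\rho_0(x)\ge10.$$

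Apply $(**)$ to the $y$-component of $x$, and put $\hat z=(z,0,0)$. We check that $\hat z\sqsubseteq x$:

- For the thirteen forms in $y$, this holds by the choice of $z$.
- The forms $t$ and $\beta_j$ vanish on $\hat z$.
- Each form $\varepsilon\rho_i\pm c_it$ has value 1 or 2 on $\hat z$, and value at least 2 on $x$.

But $\hat z\neq0$, and $\hat z\ne x$ because $t(x)=1$. This contradicts $x\in G$. ∎

We do not know whether $\Delta_T$ is always a simplex in codimensions 4, 5 and 6, or whether Theorem A(1) holds for ideals that are only robust.

## References

[BBD+] A. Boocher, B. C. Brown, T. Duff, L. Lyman, T. Murayama, A. Nesky, K. Schaefer, *Robust graph ideals*, Ann. Comb. 19 (2015). arXiv:1309.7630.

[CTV] H. Charalambous, A. Thoma, M. Vladoiu, *Markov complexity of monomial curves*, J. Algebra 417 (2014).

[EW] G. Ewald, U. Wessels, *On the ampleness of invertible sheaves in complete projective toric varieties*, Results Math. 19 (1991).

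[He] R. Hemmecke, *On the positive sum property and the computation of Graver test sets*, Math. Program. 96 (2003).

[HS] S. Hoşten, S. Sullivant, *A finiteness theorem for Markov bases of hierarchical models*, J. Combin. Theory Ser. A 114 (2007).

[KTV1] D. Kosta, A. Thoma, M. Vladoiu, *On the strongly robustness property of toric ideals*, arXiv:2206.03121.

[KTV2] D. Kosta, A. Thoma, M. Vladoiu, *The strongly robust simplicial complex of monomial curves*, arXiv:2305.11743.

[KTV3] D. Kosta, A. Thoma, M. Vladoiu, *On the dimension of the strongly robust complex for configurations in general position*, arXiv:2510.04730.

[LTZ] J. Liu, L. E. Trotter, G. M. Ziegler, *On the height of the minimal Hilbert basis*, Results Math. 23 (1993).

[NR] R. Nanduri, T. K. Roy, *On robust toric ideals of weighted oriented graphs*, arXiv:2504.15200.

[PTV] S. Petrović, A. Thoma, M. Vladoiu, *Bouquet algebra of toric ideals*, J. Algebra 512 (2018). arXiv:1507.02740.

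[St] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, University Lecture Series 8, American Mathematical Society, 1996.

[Su] S. Sullivant, *Strongly robust toric ideals in codimension 2*, J. Algebr. Stat. 10 (2019), 128–136.

[TT] C. Tatakis, A. Thoma, *On the relative size of toric bases*, J. Algebra Appl. 21 (2022).
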